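% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Ranks of Hahn-Banach operators between arbitrary Banach spaces
\endtitle
\rightheadtext{Ranks of Hahn-Banach operators}

\abstract A Hahn-Banach operator is an operator that extends, with the
same norm, to every Banach space containing its domain. M.~I.~Ostrovskii
determined the pairs $(X,Y)$ of finite-dimensional real spaces that
admit such an operator of rank $k$. We solve this problem for all
Banach spaces, real or complex, and for all $k$, including $k=\infty$.

For real spaces the finite-dimensional criterion remains true: if
$k\le\min\{\dim X,\dim Y\}$, the operator exists exactly when the unit
spheres of $X^*$ and $Y$ contain convex sets whose dimensions add up to
at least $k-1$. For complex spaces the answer involves the second order
behaviour of the norm of $Y$, and no criterion of the form
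$A(X)+B(Y)\ge k-1$ is possible, even in dimension $4$.
\endabstract
\endtopmatter
\document

All spaces below are nonzero Banach spaces over $\Bbb K=\Bbb R$ or
$\Bbb C$, and operators are linear and bounded. Ranks and dimensions
are taken over $\Bbb K$ and have values in $\{0,1,2,\dots,\infty\}$.

\definition{Definition 1 (\cite{O})} We call $T:X\to Y$ a
{\it Hahn-Banach operator} if, whenever a Banach space $Z$ contains $X$
isometrically, there is an operator $\tilde T:Z\to Y$ with
$\tilde T|_X=T$ and $\|\tilde T\|=\|T\|$.
\enddefinition

By the Hahn-Banach theorem, every operator of rank $1$ has this
property. Extension of operators of higher rank, and its connection
with the geometry of unit balls, is a classical subject; see
L.~Nachbin \cite{N}, J.~Lindenstrauss \cite{L} and the survey by
M.~Zippin \cite{Z}. Hahn-Banach operators are also the subject of the
review \cite{COS}, which we have not been able to consult.
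\medskip

We are concerned with the ranks that a Hahn-Banach operator between two
given spaces can have. B.~L.~Chalmers and B.~Shekhtman \cite{CS} showed
that a two-dimensional real space has an automorphism that is a
Hahn-Banach operator if and only if it fails to be smooth or fails to
be strictly convex. The strongest earlier result known to us is due to
M.~I.~Ostrovskii. Write $B(X)$ for the closed unit ball of $X$, $S(X)$
for the unit sphere, and $f(X)$ for the supremum of the affine
dimensions of convex subsets of $S(X)$.

\proclaim{Theorem (\cite{O, Theorem 2})} For real finite-dimensional
$X$ and $Y$ and $1\le k\le\min\{\dim X,\dim Y\}$, the existence of a
Hahn-Banach operator $X\to Y$ of rank $k$ is equivalent to
$f(X^*)+f(Y)\ge k-1$.
\endproclaim

The proof in \cite{O} needs a point at which the operator attains its
norm, an extension of finite rank, and an inequality for signed
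measures that is valid only for real scalars. Our purpose is to remove
all restrictions on the spaces, the scalars and the rank. The answer is
Theorem 3. For real spaces it says that the criterion above holds in
all Banach spaces, and that infinite rank occurs between
infinite-dimensional spaces exactly when $S(X^*)$ or $S(Y)$ contains an
infinite-dimensional convex set (Corollary 1). For complex spaces an
additional invariant enters, and an example at the end of the paper
shows that the criterion is no longer additive.
\medskip

We first bound the rank of a Hahn-Banach operator whose adjoint attains
its norm (Theorem 1). The main difficulty for infinite rank is that the
adjoint need not attain its norm. We show that this can happen only if
one of the two spheres contains an infinite-dimensional convex set
(Theorem 2).
\medskip

The geometry of $Y$ enters through the following sets.

\definition{Definition 2} Let $y\in S(Y)$. Denote by $L(y)$ the set of
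those $v\in Y$ for which there is $\varepsilon>0$ such that
$$\|y+\zeta v\|\le1\quad\text{for all }\zeta\in\Bbb K,\
|\zeta|\le\varepsilon.$$
If $\Bbb K=\Bbb R$, let $Q(y)=Y$. If $\Bbb K=\Bbb C$, let $Q(y)$ be the
set of those $v\in Y$ for which there is $c\ge0$ such that
$$\|y+tv\|^2\le1+ct^2\quad\text{for all }t\in\Bbb R.$$
Put $\ell(y)=\dim L(y)$ and $p(y)=\dim\operatorname{span}Q(y)$.
\enddefinition

The equality $\ell(y)=0$ means that $y$ is an extreme point of $B(Y)$
in the real case, and a complex extreme point in the sense of E.~Thorp
and R.~Whitley \cite{TW} in the complex case. The inequality defining
$Q(y)$ was used for functionals by V.~Kadets, G.~L\'opez,
M.~Mart\'{\i}n and D.~Werner \cite{KLMW} in their study of
norm-attaining operators. The argument for part (b) of the next lemma
is standard; compare \cite{KLMW, Remark 2.2}.

\proclaim{Lemma 1} {\rm (a)} Let $y\in S(Y)$ and $h\in S(Y^*)$ satisfy
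$h(y)=1$, and put $Q_0=Q(y)\cap\ker h$. Then $L(y)$ is a linear
subspace, $Q(y)$ is a real-linear subspace, and
$$L(y)\subset Q_0,\qquad
\operatorname{span}Q(y)=\Bbb Ky\oplus\operatorname{span}Q_0.$$
In particular, $p(y)\ge\ell(y)+1$.
\smallskip

{\rm (b)} There is $y\in S(Y)$ with $p(y)=\dim Y$.
\endproclaim

\demo{Proof} (a) Both sets are stable under multiplication by the
relevant scalars. They are stable under addition because
$y+\zeta(v+w)$ is the midpoint of $y+2\zeta v$ and $y+2\zeta w$.

Let $v\in L(y)$. Then $|1+\zeta h(v)|\le1$ for small $\zeta$, so
$h(v)=0$. Also $v\in Q(y)$: in the complex case one can take
$c=(\varepsilon^{-1}+\|v\|)^2$.

The decomposition is obvious for real scalars. For complex scalars we
have $iy\in Q(y)$. If $v\in Q(y)$, then $|1+th(v)|^2\le1+ct^2$ for all
real $t$, so $h(v)$ is purely imaginary. Hence $v-h(v)y\in Q_0$, and
the decomposition follows.
\smallskip

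(b) Only the complex case needs proof. Take a compact operator
$R:l_2\to Y$ of norm $1$ and rank $\dim Y$. It attains its norm at some
unit vector $e$. Let $y=Re$. If $g\perp e$, then
$\|y+tRg\|^2\le1+t^2\|g\|^2$. Thus $\operatorname{span}Q(y)$ contains
the range of $R$. $\square$
\enddemo

For $x^*\in S(X^*)$ let $F(x^*)$ be the smallest face of $B(X^*)$
containing $x^*$. It consists of those $z^*\in B(X^*)$ for which
$x^*\in\lambda z^*+(1-\lambda)B(X^*)$ for some $\lambda\in(0,1]$, and
it is a convex subset of $S(X^*)$. For a subspace $E\subset X^*$ we
write $E_\perp$ for its annihilator in $X$. If $E$ is
finite-dimensional, then every functional vanishing on $E_\perp$
belongs to $E$, and every linear functional on $E$ is the evaluation at
a vector of $X$. Functionals on $C(K)$ are identified with regular
Borel measures on $K$.
\medskip

Our first theorem extends \cite{O, Theorem 1}. From that proof we take
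the idea of locating the support of the measure $\tilde T^*h$ and
modifying a norming function away from it.

\proclaim{Theorem 1} Let $T:X\to Y$ be a Hahn-Banach operator of norm
$1$, and let $h\in S(Y^*)$ satisfy $\|T^*h\|=1$. Suppose that
$E=\operatorname{span}F(T^*h)$ is finite-dimensional. Then there is
$y\in S(Y)$ such that $h(y)=1$ and
$$\operatorname{rank}T\le\min\{\dim E+\ell(y),\ p(y)\}.$$
\endproclaim

\demo{Proof} Let $K$ be $B(X^*)$ with the weak$^*$ topology, and regard
$X$ as a subspace of $C(K)$. Let $\tilde T:C(K)\to Y$ be an extension
of $T$ of norm $1$. Put $x^*=T^*h$ and $\mu=\tilde T^*h$. Since
$\mu|_X=x^*$, we have $\|\mu\|=1$.
\medskip

We begin by showing that
$$\operatorname{supp}\mu\subset K\cap E.\eqno{(1)}$$
For a Borel set $A\subset K$ define $x_A^*\in X^*$ by
$x_A^*(x)=\int_Ax\,d\mu$. Then $\|x_A^*\|\le|\mu|(A)$ and
$$x^*=x_A^*+x_{K\setminus A}^*,\qquad |\mu|(A)+|\mu|(K\setminus A)=1.$$
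Hence $x_A^*\in|\mu|(A)F(x^*)\subset E$. So each $x\in E_\perp$ has
zero integral over every Borel set. Being continuous, it vanishes on
$\operatorname{supp}\mu$. This proves (1).
\medskip

Take a functional of norm $1$ on $E$ that equals $1$ at $x^*$, and
represent it by a vector $x_0\in X$. Then $|x_0|\le1$ on $K\cap E$. By
(1), the function
$$u_0=\frac{x_0}{\max\{1,|x_0|\}}\in B(C(K))$$
satisfies $\mu(u_0)=\mu(x_0)=1$.

Choose $x_1,x_2,\ldots\in B(E_\perp)$ with linearly independent images
under $T$, the number of these vectors being $\dim T(E_\perp)$. (The
sequence may be empty, finite or infinite.) Put
$$u=\Bigl(1-\sum_{j\ge1}2^{-j}|x_j|\Bigr)u_0,\qquad y=\tilde Tu.$$
Then $\|u\|\le1$, and $u=u_0$ on $K\cap E$. Therefore $h(y)=\mu(u)=1$
and $y\in S(Y)$. For $|\zeta|\le2^{-j}$ we have
$\|u+\zeta x_j\|\le1$, so $Tx_j\in L(y)$. Since $E_\perp$ has
codimension $\dim E$, we obtain
$$\operatorname{rank}T\le\dim E+\dim T(E_\perp)\le\dim E+\ell(y).$$

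It remains to show that, in the complex case, the range of $\tilde T$
lies in $\operatorname{span}Q(y)$. If $g\in C(K)$ is real-valued, then
$$\|u+t\,igu\|^2\le1+t^2\|g\|^2\qquad(t\in\Bbb R),$$
so $\tilde T(igu)\in Q(y)$. Consequently
$\tilde T(gu)\in\operatorname{span}Q(y)$ for every $g\in C(K)$. Now
write an arbitrary $g\in B(C(K))$ as
$$g=(g\bar u)u+(1-|u|^2)g.$$
We have just dealt with the first summand. The image of the second one
belongs to $L(y)\subset Q(y)$, because for $|\zeta|\le\frac12$
$$|u+\zeta(1-|u|^2)g|\le|u|+\tfrac12(1-|u|^2)\le1.\quad\square$$
\enddemo

The adjoint of a compact operator attains its norm, so Theorem 1 is
enough for finite ranks. For general operators we need to place a
sequence of measures on disjoint clopen sets without any loss of mass.
The next lemma does this. It is related to H.~P.~Rosenthal's
disjointification lemma \cite{R}, and its use of almost disjoint
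families is a classical device (see \cite{R} and R.~Whitley \cite{W}).

Let $\beta\Gamma$ be the Stone-\v Cech compactification of a discrete
set $\Gamma$. Recall that its clopen sets form a base, that closures of
open sets are open, and that disjoint open sets have disjoint closures.
We write $\Bbb N=\{1,2,\dots\}$.

\proclaim{Lemma 2} Let $C_0,C_1,\dots$ be pairwise disjoint compact
subsets of $K=\beta\Gamma$, each of which is empty or is the support of
a finite positive measure. Suppose that $C_n\subset W_n$ for
$n\in\Bbb N$, where the sets $W_n$ are clopen and no point belongs to
infinitely many of them. Then there is an infinite $M\subset\Bbb N$
such that the sets $C_n$, $n\in M\cup\{0\}$, have pairwise disjoint
clopen neighbourhoods.
\endproclaim

\demo{Proof} We shall use the following observation twice. If each term
of a sequence of compact sets misses the closure of the union of the
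other terms, then the terms have pairwise disjoint clopen
neighbourhoods. Indeed, give each term a clopen neighbourhood missing
all the other terms, and remove from it the neighbourhoods of the
preceding ones.
\medskip

Let $W\subset K$ be clopen. Call an infinite set $M\subset\Bbb N$
{\it $W$-thin} if
$$W\cap C_n\cap\overline{\bigcup_{m\in M\setminus\{n\}}C_m}=\emptyset
\eqno{(2)}$$
for every $n\ge0$. Since the $C_m$ are closed and pairwise disjoint,
this property passes from $M$ to any infinite $M'$ for which
$M'\setminus M$ is finite. Call $W$ {\it good} if every infinite subset
of $\Bbb N$ contains a $W$-thin set. By the observation, it suffices to
prove that $K$ is good.
\medskip

{\it Claim. If $r\ge0$ and $W\cap W_j$ is good for every $j>r$, then
$W$ is good.}
\smallskip

Let an infinite subset of $\Bbb N$ be given. By diagonalization it
contains an infinite set $M$, with $\min M>r$, that is
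$(W\cap W_j)$-thin for every $j>r$. Taking $j=n$ and using
$C_n\subset W_n$, we get (2) for every $n>r$.

In particular, the sets $W\cap C_n$, $n\in M$, have pairwise disjoint
clopen neighbourhoods $V_n$. We may take them disjoint from the compact
set $D=C_0\cup\dots\cup C_r$. Let $\{M_\alpha\}$ be an uncountable
family of infinite subsets of $M$ with finite pairwise intersections.
The sets
$$U_\alpha=\overline{\bigcup_{n\in M_\alpha}V_n}$$
are clopen. Since disjoint open sets have disjoint closures, for
$\alpha\ne\alpha'$ we have
$$U_\alpha\cap U_{\alpha'}=\bigcup_{n\in M_\alpha\cap M_{\alpha'}}V_n.$$
Hence the relatively open subsets $U_\alpha\cap D$ of $D$ are pairwise
disjoint. As $D$ is empty or is the support of a finite measure, at
most countably many of them are nonempty. Fix $\alpha$ with
$U_\alpha\cap D=\emptyset$. Since $W$ is open,
$$W\cap\overline{\bigcup_{m\in M_\alpha}C_m}\subset
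\overline{\bigcup_{m\in M_\alpha}(W\cap C_m)}\subset U_\alpha.$$
So $M_\alpha$ satisfies (2) for $n\le r$. For $n>r$ it inherits (2)
from $M$. The claim is proved.
\medskip

Suppose that $K$ is not good. Repeated use of the claim gives
$j_1<j_2<\dots$ such that none of the sets
$W_{j_1}\cap\dots\cap W_{j_m}$ is good. These sets are nonempty, because
the empty set is good. By compactness some point belongs to all the
$W_{j_m}$, contrary to the hypothesis. $\square$
\enddemo

\proclaim{Theorem 2} Suppose that every convex subset of $S(X^*)$ is
finite-dimensional and that $\ell(y)<\infty$ for every $y\in S(Y)$.
Then for every Hahn-Banach operator $T:X\to Y$ the adjoint $T^*$
attains its norm, and $T$ has finite rank.
\endproclaim

\demo{Proof} We may assume that $\|T\|=1$. By Theorem 1 it is enough to
prove the first assertion. Choose $x_n\in S(X)$ and $h_n\in S(Y^*)$ so
that $h_n(Tx_n)$ is real and
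$$h_n(Tx_n)\ge1-n^{-2}.\eqno{(3)}$$
This inequality survives passing to a subsequence and renumbering.
\medskip

First we use the hypothesis on $X$. We show that, after passing to a
subsequence, there is a finite-dimensional subspace $E\subset X^*$ with
$$\limsup_{n\to\infty}|z^*(x_n)|<1\quad\text{for every }
z^*\in B(X^*)\setminus E.\eqno{(4)}$$
Suppose not. Then we can choose inductively $z_j^*\in B(X^*)$ outside
the span of $z_1^*,\dots,z_{j-1}^*$, together with nested subsequences,
so that $z_j^*(x_n)$ tends to a scalar of modulus $1$ along the $j$-th
subsequence. After multiplying $z_j^*$ by a scalar of modulus $1$, we
may assume that the limit is $1$. Along the diagonal subsequence
$z_j^*(x_n)\to1$ for all $j$. So the convex hull of the $z_j^*$ is an
infinite-dimensional subset of $S(X^*)$, a contradiction.

Passing to a further subsequence, we may also assume that the $x_n$,
regarded as functionals on $E$, converge in norm. Let $x_0\in X$
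represent the limit.
\medskip

Let $\Gamma$ be the set $B(X^*)$ with the discrete topology, and let
$K=\beta\Gamma$. Let $\pi:K\to B(X^*)$ be the extension of the identity
map that is continuous for the weak$^*$ topology. The formula
$x(s)=\pi(s)(x)$ embeds $X$ isometrically into
$C(K)=l_\infty(\Gamma)$. The set $K_0=\pi^{-1}(E)$ is closed. Put
$u_0=x_0/\max\{1,|x_0|\}\in B(C(K))$. Then
$$x_n\to u_0\quad\text{uniformly on }K_0.\eqno{(5)}$$
Let $\tilde T:C(K)\to Y$ be an extension of $T$ of norm $1$, and put
$\mu_n=\tilde T^*h_n$. We shall prove that
$$\liminf_{n\to\infty}|\mu_n|(K\setminus K_0)=0.\eqno{(6)}$$

This will finish the proof. Indeed, the functional
$x\mapsto\int_{K_0}x\,d\mu_n$ on $X$ vanishes on $E_\perp$, so it
belongs to $E$. Hence
$\operatorname{dist}(T^*h_n,E)\le|\mu_n|(K\setminus K_0)$. By (6), a
subsequence of $\{T^*h_n\}$ converges in norm, and by (3) its limit has
norm $1$. The limit belongs to $T^*(B(Y^*))$, since this set is
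weak$^*$ compact.
\bigskip

Suppose that (6) fails. We may assume that
$|\mu_n|(K\setminus K_0)\ge2\delta>0$ for all $n$. Consider the open
sets
$$O_n=\{s\in K\setminus K_0:\ |x_n(s)|>1-1/n\}.$$
By (4), no point belongs to infinitely many of them. By (3) and
$\|\mu_n\|\le1$,
$$|\mu_n|(K\setminus(K_0\cup O_n))\le
n\int_K(1-|x_n|)\,d|\mu_n|\le\frac1n.$$
By regularity there are clopen sets $W_n\subset O_n$ such that
$|\mu_n|(K\setminus(K_0\cup W_n))\to0$.

For fixed $n$, dominated convergence gives $|\mu_n|(W_m)\to0$ as
$m\to\infty$. Passing to a subsequence once more, we arrange that
$|\mu_n|(W_m)\le2^{-m}$ whenever $m>n$. For $n\in\Bbb N$ let $C_n$ be
the support of the restriction of $|\mu_n|$ to the compact set
$W_n\setminus\bigcup_{m>n}W_m$. Let $C_0$ be the support of the
restriction of $\sum_n2^{-n}|\mu_n|$ to $K_0$. These sets are pairwise
disjoint, and
$$\varepsilon_n:=|\mu_n|(K\setminus(C_0\cup C_n))\to0,\qquad
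|\mu_n|(C_n)\ge2\delta-\varepsilon_n.\eqno{(7)}$$

Lemma 2 gives an infinite set $M$ and pairwise disjoint clopen sets
$V_n\supset C_n$, $n\in M\cup\{0\}$. We may assume that
$\varepsilon_n<\delta/2$ for $n\in M$. Split $M$ into two infinite sets
$M_1$ and $M_2$. There is $u\in B(C(K))$ with
$$u=u_0\text{ on }V_0,\qquad u=x_n\text{ on }V_n\ (n\in M_1),\qquad
u=0\text{ on }V_n\ (n\in M_2).$$
To obtain it, define $u$ by these formulas on the dense subsets
$V_n\cap\Gamma$ of $V_n$, set $u=0$ on the rest of $\Gamma$, and extend
by continuity.

Put $y=\tilde Tu$. For $n\in M_1$ we have
$$|h_n(y)-h_n(Tx_n)|=|\mu_n(u-x_n)|\le
\sup_{K_0}|u_0-x_n|+2\varepsilon_n.$$
By (3), (5) and (7) it follows that $\|y\|=1$.
\medskip

For $m\in M_2$ we have $|\mu_m|(V_m)>\delta$. So there is
$g_m\in B(C(K))$ that vanishes outside $V_m$ and satisfies
$|\mu_m(g_m)|>\delta$. Since $\|u+\zeta g_m\|\le1$ for $|\zeta|\le1$,
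we have $\tilde Tg_m\in L(y)$. If $n,m\in M_2$ are distinct, then $g_m$
vanishes on $C_0\cup C_n$, and hence
$$\|\tilde Tg_n-\tilde Tg_m\|\ge|\mu_n(g_n)|-|\mu_n(g_m)|
\ge\delta-\varepsilon_n>\delta/2.$$
Thus $L(y)$ contains an infinite bounded separated set. This
contradicts $\ell(y)<\infty$ and proves (6). $\square$
\enddemo

\remark{Remark} Neither hypothesis of Theorem 2 can be dropped, even if
the other space is a Hilbert space. The map $e_n\mapsto(1-1/n)e_n$
defines operators $l_2\to l_\infty$ and $l_1\to l_2$ of norm $1$ whose
adjoints do not attain their norms. The first is a Hahn-Banach operator
because $l_\infty$ is $1$-injective. The second is one because it
factors by contractions through the $1$-injective space
$L_\infty[0,1]$, with $e_n$ sent to the $n$-th Rademacher function.
\endremark
\medskip

We can now determine all possible ranks. As in \cite{O}, the operator
is constructed by averaging. In place of the signed measures used
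there, we use operators that factor through $l_\infty^2$.

\proclaim{Theorem 3} Let $X$ and $Y$ be Banach spaces, both real or
both complex, and let $k\in\Bbb N\cup\{\infty\}$ satisfy
$k\le\min\{\dim X,\dim Y\}$. A Hahn-Banach operator $T:X\to Y$ of rank
$k$ exists if and only if there are a nonempty convex set
$F\subset S(X^*)$ and a point $y\in S(Y)$ such that
$$k\le\dim\operatorname{span}F+\ell(y)\qquad\text{and}\qquad
k\le p(y).\eqno{(8)}$$
In that case $T$ can be chosen nuclear.
\endproclaim

\demo{Proof} Necessity. If $S(X^*)$ contains an infinite-dimensional
convex set $F$, then (8) holds with the point $y$ from Lemma 1(b). If
$\ell(y)=\infty$ for some $y$, then $p(y)=\infty$, and (8) holds with
any one-point set $F$. In the remaining case let $T$ be a Hahn-Banach
operator of rank $k$, normalized so that $\|T\|=1$. Theorem 2 gives
$h\in S(Y^*)$ with $\|T^*h\|=1$, and Theorem 1 gives (8) with
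$F=F(T^*h)$.
\bigskip

Sufficiency. We may assume that $k\ge2$. Split $\{n:\ 1\le n<k\}$ into
two sets $I$ and $J$ with
$$|I|+1\le\dim\operatorname{span}F,\qquad|J|\le\ell(y).$$
If $k=\infty$, we take one of the two sets empty. Fix $h\in S(Y^*)$
with $h(y)=1$.

Since $k\le\dim X$, there are linearly independent $x_n^*\in S(X^*)$,
$0\le n<k$, such that $x_n^*\in F$ for $n\in I\cup\{0\}$. Since
$k\le p(y)$, Lemma 1(a) gives linearly independent
$v_n\in Q(y)\cap\ker h$, $1\le n<k$, such that $v_n\in L(y)$ for
$n\in J$. We multiply each $v_n$ by a small positive number so that
\smallskip

(a) $\|v_n\|\le1$ for all $n$;

(b) $\|y+\zeta v_n\|\le1$ for $|\zeta|\le1$, if $n\in J$;

(c) $\|y+tv_n\|^2\le1+t^2$ for $t\in\Bbb R$, if $n\in I$ and
$\Bbb K=\Bbb C$.
\smallskip

Let $\gamma=1$ in the real case and $\gamma=i$ in the complex case.
Define $R_n:l_\infty^2\to Y$ by
$$R_n(\alpha,\beta)=\alpha y+\beta v_n\quad(n\in J),\qquad
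R_n(\alpha,\beta)=\frac{\alpha+\beta}2\,y+
\frac{\alpha-\beta}{2\gamma}\,v_n\quad(n\in I).$$
We check that $\|R_n\|\le1$. It suffices to consider
$|\alpha|=|\beta|=1$. For $n\in J$ use (b). For $n\in I$ and real
scalars, $R_n(\alpha,\beta)$ is $\pm y$ or $\pm v_n$. For $n\in I$ and
complex scalars, write $\alpha=e^{i(\psi+\theta)}$ and
$\beta=e^{i(\psi-\theta)}$. Then
$$R_n(\alpha,\beta)=e^{i\psi}(y\cos\theta+v_n\sin\theta),$$
and this vector has norm at most $1$ by (a) and (c).
\medskip

Given positive numbers $\lambda_n$, $1\le n<k$, with sum $1$, put
$$Tx=\sum_n\lambda_nR_n(x_0^*(x),x_n^*(x)).$$
If $Z\supset X$, we replace the $x_n^*$ in this formula by their
Hahn-Banach extensions and get an extension of $T$ to $Z$ of norm at
most $1$. We can also write
$$T=x^*\otimes y+\sum_n\lambda_nz_n^*\otimes v_n,\eqno{(9)}$$
where $z_n^*=x_n^*$ for $n\in J$, $z_n^*=(x_0^*-x_n^*)/(2\gamma)$ for
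$n\in I$, and
$$x^*=\sum_{n\in J}\lambda_nx_0^*+
\sum_{n\in I}\lambda_n\frac{x_0^*+x_n^*}2.$$
The functional $x^*$ lies in the norm closure of $F$, so $\|x^*\|=1$.
Since $T^*h=x^*$, we get $\|T\|=1$. Hence $T$ is a Hahn-Banach
operator, and by (9) it is nuclear.
\medskip

Suppose that $k$ is finite. Then $x^*-x_0^*$ is a linear combination of
the $z_n^*$, so $x^*,z_1^*,\dots,z_{k-1}^*$ have the same span as
$x_0^*,\dots,x_{k-1}^*$. The vectors $y,v_1,\dots,v_{k-1}$ are linearly
independent as well. By (9), $T$ has rank $k$.

Suppose that $k=\infty$. Choose $c_n\in(0,2^{-n}]$ inductively so that
$$c_n\|z_n^*\|\,\|v_n\|\le2^{-n}d_N\quad\text{for }1\le N<n,$$
where $d_N>0$ is the distance from the rank $N$ operator
$\sum_{j\le N}c_jz_j^*\otimes v_j$ to the closed set of operators of
rank less than $N$. Then $\sum_nc_nz_n^*\otimes v_n$ has rank at least
$N$ for every $N$. With $\lambda_n=c_n/\sum_jc_j$, the operator (9) has
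infinite rank. $\square$
\enddemo

\proclaim{Corollary 1} Let $X$ and $Y$ be real Banach spaces, and let
$k\in\Bbb N\cup\{\infty\}$ satisfy $k\le\min\{\dim X,\dim Y\}$. A
Hahn-Banach operator $X\to Y$ of rank $k$ exists if and only if there
are nonempty convex sets $F\subset S(X^*)$ and $G\subset S(Y)$ with
$$\dim F+\dim G\ge k-1.$$
For finite $k$ this is the condition $f(X^*)+f(Y)\ge k-1$.
\endproclaim

\demo{Proof} The second inequality in (8) holds automatically.
Separating $F$ from the open unit ball, we find a functional equal to
$1$ on $F$. Hence $\dim\operatorname{span}F=\dim F+1$.

For $y\in S(Y)$ the set $(y+L(y))\cap B(Y)$ is convex and has dimension
$\ell(y)$. It lies in $S(Y)$ by Lemma 1(a). Conversely, given $G$, take
an affinely independent sequence $g_0,g_1,\dots$ in $G$ with
$\dim G+1$ terms. Let $y=\sum_j\lambda_jg_j$, where $\lambda_j>0$ and
$\sum_j\lambda_j=1$. Then $y\in S(Y)$ and $g_j-g_0\in L(y)$ for all
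$j$, so $\ell(y)\ge\dim G$. $\square$
\enddemo

\proclaim{Corollary 2} Let $X$ and $Y$ have dimension at least $2$. All
Hahn-Banach operators $X\to Y$ have rank at most $1$ if and only if
$X^*$ is strictly convex and every point of $S(Y)$ is an extreme point
of $B(Y)$ (a complex extreme point, if $\Bbb K=\Bbb C$).
\endproclaim

\demo{Proof} Under these conditions (8) forces $k=1$. If $X^*$ is not
strictly convex, then $S(X^*)$ contains a nontrivial segment. Its
endpoints are linearly independent over $\Bbb K$, so (8) holds for
$k=2$ by Lemma 1(b). If $\ell(y)\ge1$ for some $y$, then (8) holds for
$k=2$ by Lemma 1(a). $\square$
\enddemo

\remark{Remark} Corollary 1 would be false if infinite dimensions were
distinguished by density character. For uncountable $\Gamma$, let
$X=c_0(\Gamma)$ and $Y=l_1(\Gamma)$. Both $S(X^*)$ and $S(Y)$ contain
nonseparable convex sets. However, every operator $X\to Y$ is compact
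by Pitt's theorem, and so has separable range.
\endremark
\medskip

We finish by showing that the complex case really has a different
answer.

\example{Example} There are no real-valued functions $A$ and $B$ such
that, for all four-dimensional complex $X,Y$ and all $k\le4$, a
Hahn-Banach operator $X\to Y$ of rank $k$ exists exactly when
$A(X)+B(Y)\ge k-1$.
\smallskip

For such spaces let $r(X,Y)$ be the largest rank of a Hahn-Banach
operator, and let $a(X)$ be the largest value of
$\dim\operatorname{span}F$ over convex sets $F\subset S(X^*)$. By
Theorem 3,
$$r(X,Y)=\max_{y\in S(Y)}\min\{a(X)+\ell(y),\ p(y)\}.\eqno{(10)}$$
We denote Euclidean norms by $|\cdot|$ and use the following fact. If
$z'\ne0$, then the mean of $|z+\zeta z'|$ over a circle
$|\zeta|=\varepsilon>0$ is strictly greater than $|z|$. This holds
because the vectors $z+\zeta z'$ have mean $z$ and do not lie on one
ray.
\medskip

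The function
$$\Phi(\rho,\sigma,\tau)=\rho+\max\{\sigma-1,0\}+\tau+
\frac{\tau^2}{3-\sigma}\qquad(\rho,\tau\ge0,\ 0\le\sigma\le2)$$
is convex and nondecreasing in each variable. Let $Y_1$ be
$\Bbb C\times\Bbb C^2\times\Bbb C$ with the unit ball
$$\{(\alpha,z,\beta):\ |z|\le2,\ \Phi(|\alpha|,|z|,|\beta|)\le1\}.$$
On its unit sphere $\Phi=1$.

Let $y=(\alpha,z,\beta)\in S(Y_1)$, and suppose that
$0\ne(\alpha',z',\beta')\in L(y)$. Let $\rho,\sigma,\tau$ be the means
of $|\alpha+\zeta\alpha'|$, $|z+\zeta z'|$, $|\beta+\zeta\beta'|$ over
a small circle. Jensen's inequality gives
$$\Phi(\rho,\sigma,\tau)\le1=\Phi(|\alpha|,|z|,|\beta|).$$
Since $\Phi$ is strictly increasing in its first and third variables,
$\alpha'=\beta'=0$. Thus $z'\ne0$ and $\sigma>|z|$. This forces
$\beta=0$ and $|z|<1$, and then $|\alpha|=1$.

So $\ell(y)=0$ except at the points $y=(\alpha,z,0)$ with $|\alpha|=1$
and $|z|<1$, where $\ell(y)=2$. The norm of any vector of $Y_1$ is at
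least the sum of the moduli of its first and last coordinates. Hence at
these points, for any $v=(\alpha',z',\beta')$ and real $t$,
$$\|y+tv\|+\|y-tv\|\ge2+2|t||\beta'|.$$
Therefore $\beta'=0$ for $v\in Q(y)$, and $p(y)=3$. By Lemma 1(b) there
is also a point with $p(y)=4$, and necessarily $\ell(y)=0$ there. Now
(10) gives
$$r(X,Y_1)=\max\{3,a(X)\}.$$

Let $Y_2=l_\infty^2\oplus_2l_2^2$ and $y\in S(Y_2)$. The same averaging
shows that every vector of $L(y)$ vanishes in the last two coordinates,
and also in any of the first two at which $|y_j|=\max\{|y_1|,|y_2|\}$.
So $\ell(y)\le1$. We have $e_2\in L(e_1)$ and
$ie_1,e_2,e_3,e_4\in Q(e_1)$. Hence
$$r(X,Y_2)=\min\{a(X)+1,4\}.$$

Finally, let $X_1=l_2^4$ and $X_2=l_\infty^3\oplus_2\Bbb C$. Clearly
$a(X_1)=1$. On a convex subset of the unit sphere of
$X_2^*=l_1^3\oplus_2\Bbb C$, the last coordinate is constant, the
$l_1$-norm of the first three is constant, and each of these three
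stays on a fixed ray. Such a set lies in a triangle, so $a(X_2)\le3$.
The convex hull of $e_1,e_2,e_3$ shows that $a(X_2)=3$. Consequently
$$r(X_1,Y_1)=3>2=r(X_1,Y_2),\qquad r(X_2,Y_1)=3<4=r(X_2,Y_2).$$
The first relation would require $B(Y_1)>B(Y_2)$, and the second would
require $B(Y_1)<B(Y_2)$.
\endexample

\Refs
\widestnumber\key{KLMW}

\ref\key COS \by B.~L.~Chalmers, M.~I.~Ostrovskii and B.~Shekhtman
\paper Hahn-Banach operators: a review
\jour J. Comput. Anal. Appl. \vol 5 \yr 2003\endref

\ref\key CS \by B.~L.~Chalmers and B.~Shekhtman
\paper A two-dimensional Hahn-Banach theorem
\jour Proc. Amer. Math. Soc. \vol 129 \yr 2001 \pages 719--724\endref

\ref\key KLMW \by V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n and D.~Werner
\paper Norm attaining operators of finite rank
\paperinfo arXiv:1905.08272\endref

\ref\key L \by J.~Lindenstrauss
\paper Extension of compact operators
\jour Mem. Amer. Math. Soc. \vol 48 \yr 1964\endref

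\ref\key N \by L.~Nachbin
\paper A theorem of the Hahn-Banach type for linear transformations
\jour Trans. Amer. Math. Soc. \vol 68 \yr 1950 \pages 28--46\endref

\ref\key O \by M.~I.~Ostrovskii
\paper Hahn-Banach operators
\paperinfo arXiv:math/0203055\endref

\ref\key R \by H.~P.~Rosenthal
\paper On relatively disjoint families of measures, with some
applications to Banach space theory
\jour Studia Math. \vol 37 \yr 1970 \pages 13--36\endref

\ref\key TW \by E.~Thorp and R.~Whitley
\paper The strong maximum modulus theorem for analytic functions into a
Banach space
\jour Proc. Amer. Math. Soc. \vol 18 \yr 1967 \pages 640--646\endref

\ref\key W \by R.~Whitley
\paper Projecting $m$ onto $c_0$
\jour Amer. Math. Monthly \vol 73 \yr 1966 \pages 285--286\endref

\ref\key Z \by M.~Zippin
\paper Extension of bounded linear operators
\inbook Handbook of the Geometry of Banach Spaces, Vol.~2
\publ Elsevier \yr 2003 \pages 1703--1741\endref

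\endRefs
\enddocument
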